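\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\title{Finiteness and the weak Bernoulli property\\ for operator equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
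\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\maketitle

\begin{abstract}
We study equilibrium states for the potential $\norm{A_{x_0}\cdots A_{x_{n-1}}}^t$, $t>0$, where the $A_i$ are bounded operators on a Banach space, indexed by a finite alphabet or drawn from a general law. Our hypothesis is that the pressure drops when the norm is replaced by the essential norm. For compact operators this says only that the pressure is finite. We show that there are finitely many ergodic equilibrium states, that each is weak Bernoulli at an exponential rate up to a period, and that the pressure is locally a maximum of finitely many analytic functions. An irreducible collection has a unique equilibrium state and analytic pressure. No invertibility, positivity or proximality is needed. In infinite dimensions the Gibbs inequality and $\psi$-mixing can fail, and we replace them by a tightness property of the normalized products. We give applications to random compact operators, to H\"older cocycles without fibre-bunching, and to factors of Gibbs measures.
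\end{abstract}

\section{Introduction}

Recall that a matrix Gibbs state for matrices $A_0,\dots,A_{M-1}$ and a parameter $t>0$ is a shift invariant measure $\mu$ such that, for some constants $C$ and $P$,
\begin{equation}\label{eq:gibbs}
C^{-1}\le\frac{\mu[x_0\cdots x_{n-1}]}{e^{-nP}\norm{A_{x_0}\cdots A_{x_{n-1}}}^t}\le C .
\end{equation}
An irreducible collection of matrices has exactly one such measure, and it is the equilibrium state of a sub-additive variational principle \cite{FK}. Piraino \cite{Pi} asked how much of the theory of H\"older potentials survives for these measures, and proved that they are weak Bernoulli when the collection is primitive. He also observed that factors of scalar Gibbs states have the same form, with the $A_i$ acting on an infinite dimensional space. Products of operators arise too from linear parabolic equations with random coefficients and, as we will see, from H\"older cocycles. In this article we develop the theory for operators on an arbitrary Banach space.

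Let $E$ be a real Banach space and let $\Sigma$ be a standard Borel space with a finite measure $m$. A \emph{collection} $\A=(A_i)_{i\in\Sigma}$ is a Borel map from $\Sigma$ to a norm separable subset of the bounded operators $\B(E)$, such that $\int\norm{A_i}^t\,dm<\infty$ for $t$ in some interval $(0,t_\infty)$. The parameter $t$ always lies in this interval. The reader may keep in mind a finite alphabet with counting measure, for which integrals over words are sums and $t_\infty=\infty$. For a word $I=i_0\cdots i_{n-1}$ we put $A_I=A_{i_0}\cdots A_{i_{n-1}}$, the empty word giving $\Id$, and we write $dI$ for $dm^n(I)$. The \emph{pressure} is
\[
P(\A,t)=\lim_{n\to\infty}\frac1n\log Z_n,\qquad Z_n=\int_{\abs I=n}\norm{A_I}^t\,dI .
\]
A closed subspace is \emph{invariant} if it is preserved by almost every $A_i$. We call $\A$ \emph{irreducible} if $0$ and $E$ are the only closed invariant subspaces.

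Let $\mu$ be a probability measure on $\Sigma^\Z$ invariant under the shift $\sigma$, and let $\mu_n$ be its marginal on $\Sigma^n$. Write $D(\nu\|w)=\int\log(d\nu/dw)\,d\nu$ for relative entropy, and set
\[
h(\mu)=-\lim_{n\to\infty}\frac1nD(\mu_n\|m^n),\qquad \Lambda(\A,\mu)=\lim_{n\to\infty}\frac1n\int\log\norm{A_I}\,d\mu_n(I).
\]
For counting measure $h$ is the usual entropy. We only consider measures with $h(\mu)>-\infty$. For these $\log^+\norm{A_i}$ is $\mu_1$-integrable, so $\Lambda$ is well defined in $[-\infty,\infty)$. Both $h$ and $\Lambda$ are affine. Let $w_n$ be the measure $\norm{A_I}^t\,dI$ on $\Sigma^n$. Sub-additivity and Jensen's inequality give
\begin{equation}\label{eq:var}
n\big(h(\mu)+t\Lambda(\A,\mu)\big)\le-D(\mu_n\|w_n)\le\log Z_n .
\end{equation}
Thus $h(\mu)+t\Lambda(\A,\mu)\le P(\A,t)$, and we call $\mu$ an \emph{equilibrium state} if equality holds.

Some compactness is necessary, since every continuous potential on every subshift can be written in this form (example \ref{ex:nogap}). We measure it as follows.

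\begin{definition}
The \emph{essential norm} $\norm B_e$ is the infimum of those $\delta$ for which the image of the unit ball under $B$ is a finite union of sets of diameter at most $\delta$. The \emph{essential pressure} is
\[
P_e(\A,t)=\lim_{n\to\infty}\frac1n\log Z_n^e,\qquad Z^e_n=\int_{\abs I=n}\norm{A_I}_e^t\,dI .
\]
We say that $(\A,t)$ has a \emph{pressure gap} if $P_e(\A,t)<P(\A,t)$.
\end{definition}

By H\"older's inequality each of $P$ and $P_e$ is either identically $-\infty$ or finite and convex. Hence the gap is an open condition on $t$. For a single operator it is the same as quasi-compactness.

\begin{definition}
For a probability measure $\nu$ on $\Sigma^\Z$, let $\beta_\nu(n)$ be the supremum over $k$ of the total variation distance between the joint law of $(x_j)_{j<k}$ and $(x_j)_{j\ge k+n}$ and the product of their laws. An invariant measure $\mu$ is \emph{exponentially weak Bernoulli up to a period} if there is a partition $X_0,\dots,X_{p-1}$ (mod $0$), permuted cyclically by $\sigma$, such that $\beta_{\mu(\cdot|X_0)}(n)\le C\gamma^n$ for some $C$ and some $\gamma<1$.
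\end{definition}

In that case $(\sigma^p,\mu(\cdot|X_0))$ is isomorphic to a Bernoulli shift, possibly trivial or of infinite entropy \cite{FO,Or}. If $\mu$ is totally ergodic then $p=1$. For a finite alphabet and $p=1$, the usual approximation argument gives exponential decay of correlations for H\"older functions. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $(\A,t)$ has a pressure gap.
\begin{enumerate}
\item There are finitely many ergodic equilibrium states $\mu^1,\dots,\mu^k$, with $k\ge1$, and the equilibrium states are exactly their convex combinations.
\item Each $\mu^j$ is exponentially weak Bernoulli up to a period.
\item Near $t$ we have $P(\A,s)=\max_{j\le k}P_j(s)$, where $P_j$ is real analytic and $P_j'(t)=\Lambda(\A,\mu^j)$. In particular the pressure is analytic at $t$ if the equilibrium state is unique.
\end{enumerate}
If $\A$ is irreducible then $k=1$.
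\end{theorem}

We draw four consequences. The moment Lyapunov exponent of an i.i.d.\ product of compact operators, when finite, is analytic for $t>0$ off a discrete set (example \ref{ex:compact}). The pressure satisfies a generalized Berger--Wang formula (corollary \ref{cor:bw}). Assertions (1)--(3) hold for H\"older cocycles of compact operators with finite pressure, with no bunching condition (theorem \ref{thm:holder}). Finally, every factor of a H\"older Gibbs state on a mixing shift of finite type has an analytic $L^q$ spectrum for $q>0$ (corollary \ref{cor:factor}).

For finitely many matrices, (1) is due to Feng and K\"aenm\"aki \cite{FK}. Piraino \cite{Pi} obtained exponential mixing when $t$ is an even integer and the associated cone map is primitive, and when the matrices are invertible, strongly irreducible and proximal. The latter case rests on the spectral theorem of Guivarc'h and Le Page \cite{GL}. Hautec\oe ur \cite{Ha} extended that theorem, and analyticity of the pressure, to irreducible proximal families of singular matrices. Morris \cite{Mo21} proved that totally ergodic equilibrium states of invertible matrices are $\psi$-mixing, and asked about the rate. The results for H\"older matrix cocycles in \cite{Pa,CP,PP,MV} assume fibre-bunching. In infinite dimensions the essential norm is familiar from the multiplicative ergodic theorem \cite{Th} and from the theory of the joint spectral radius \cite{ST,Mo12}, and Hairer and Rosati \cite{HR} proved a spectral gap for the projective process of a class of linear stochastic PDEs. Unlike \cite{BM,Mo21}, we do not treat products of several norms with different exponents, such as the singular value potential.

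The finite dimensional arguments use the compactness of the unit sphere of $\B(E)$. It is this which gives \eqref{eq:gibbs}, and with it the hypothesis of the theorem of Bradley \cite{Br} used in \cite{Pi}. Both fail for an irreducible pair of compact operators (example \ref{ex:renewal}). In section \ref{sec:gap} we show instead that the normalized products are tight, and deduce a finite composition series. In section \ref{sec:irr} we construct the equilibrium state of an irreducible collection. In section \ref{sec:transfer} we prove that the normalized products concentrate on operators of one finite rank, which gives a spectral gap on an exterior power. Theorem \ref{thm:main} is proved in section \ref{sec:main}, and section \ref{sec:appl} treats cocycles and factors.

\section{Collections with a pressure gap}\label{sec:gap}

We begin with three examples. The first and last use the results proved below.

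\begin{example}\label{ex:compact}
Let $B_1,B_2,\dots$ be i.i.d.\ compact operators on a separable Hilbert space, with all moments finite. For instance they may be the time one solution operators of a linear parabolic equation whose coefficients are renewed at integer times. Here $P_e=-\infty$ and
\[
P(t)=\lim_{n\to\infty}\tfrac1n\log\mathbb E\norm{B_1\cdots B_n}^t .
\]
Unless $P\equiv-\infty$, theorem \ref{thm:main} applies at every $t>0$, so $P$ is analytic off a discrete subset of $(0,\infty)$. If the law is also irreducible then $P$ is analytic on $(0,\infty)$, and $\mathbb E\norm{B_1\cdots B_n}^t\asymp e^{nP(t)}$ by theorem \ref{thm:irr}.
\end{example}

\begin{example}\label{ex:nogap}
Let $X$ be a subshift on a finite alphabet and let $\varphi\in C(X)$. On $E=C(X)$ put $A_if=1_{[i]}\,e^\varphi\,f\circ\sigma$. Then $\norm{A_I}=\sup_{[I]\cap X}e^{S_n\varphi}$, so we recover the equilibrium states of $t\varphi$ on $X$. There may be uncountably many ergodic ones, they may be weak mixing with zero entropy, and on a half line the pressure can be an essentially arbitrary convex function \cite{KQ}. Thus each of (1)--(3) fails without the gap.
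\end{example}

\begin{example}\label{ex:renewal}
Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$ and define two compact operators by
\[
A_0e_l=2^{-l-1}e_{l+1},\qquad A_1v=\xi(v)e_0,\qquad \xi(v)=\sum_{j\ge0}2^{-j}v_{2^j}.
\]
If $v_k$ is the first non-zero coordinate of $v$ and $n=2^j-k$, then
\[
\xi(A_0^nv)=2^{-n(n+1)/2-nk-j}\big(v_k+O(2^{-n})\big).
\]
So every non-zero invariant subspace contains $e_0$, and the pair is irreducible. The pressure is finite because $A_1A_0e_0=e_0/2$. By theorem \ref{thm:irr} the equilibrium state $\mu$ charges $[I]$ exactly when $A_I\ne0$. In particular it charges $[10^n1]$ exactly when $n$ is a power of $2$. Since $A_1$ has rank one, $\mu$ is an aperiodic renewal process, so its period is $p=1$.

Take $n=2^j+1$ with $j$ large. The word $10^n$ has positive measure, but it cannot be followed by a $1$ in the next $2^j-1$ places. Thus $\mu$ is not $\psi$-mixing. Also, an occurrence of $0^n1$ almost surely ends a run of at least $2n-2$ zeros. The upper bound in \eqref{eq:gibbs}, which does hold, then gives $\mu[0^n1]\le2^{-2tn^2+O(n)}$. On the other hand $\norm{A_0^nA_1}^t=2^{-tn^2/2+O(n)}$, so the lower bound in \eqref{eq:gibbs} fails.
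\end{example}

If $W'\subset W$ are closed invariant subspaces, then $\A$ induces a collection on the \emph{subquotient} $Q=W/W'$. We write $B_Q$ for the operator induced by $B$, and $Z_n(Q)$, $P(Q,t)$, $\Lambda(Q,\mu)$ for the corresponding quantities. We call $Q$ \emph{full} if $P(Q,t)=P(\A,t)$. The aim of this section is the following form of the Jordan--H\"older theorem, which is in the spirit of Ringrose's triangular form for a compact operator \cite{Ri}.

\begin{theorem}\label{thm:chain}
Suppose that $(\A,t)$ has a pressure gap. Then there is a finite chain of closed invariant subspaces $0=E_0\subset\dots\subset E_l=E$ in which every full quotient $E_j/E_{j-1}$ is irreducible.
\end{theorem}

We fix some conventions, in force until the end of section \ref{sec:main}. Multiplying the $A_i$ by a constant we assume
\[
P_e(\A,t)<P(\A,t)=0 .
\]
By sub-multiplicativity $Z_n\ge1$ for all $n$, and $Q$ is full exactly when $Z_n(Q)\geq1$ for all $n$. A full subquotient again has a pressure gap, by lemma \ref{lem:ess}. Discarding a null set, we assume that each $A_i$ lies in the support of the law of $i\mapsto A_i$. Then a continuous function that vanishes at $A_I$ for almost every $I\in\Sigma^n$ does so for every $I\in\Sigma^n$. We write $q_W$ for the quotient map by $W$, and $C$ for constants that may change from line to line.

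Let $\cS$ be the norm closure of $\{cA_I:c\ge0,\ I\text{ a word}\}$. It is a separable semigroup. Let $\bS$ be its unit sphere. We call a function $F$ on $\cS$ \emph{homogeneous} if it is continuous, bounded on $\bS$, and $F(cB)=c^tF(B)$ for $c\ge0$. Let $\omega_n$ be the image of $w_n$ under $I\mapsto A_I/\norm{A_I}$. This measure on $\bS$ has mass $Z_n$, and
\[
\int F\,d\omega_n=\int_{\abs I=n}F(A_I)\,dI\qquad\text{for homogeneous }F .
\]
Put $Z_n^*=\max_{k\le n}Z_k$ and $\bar\omega_n=\sum_{k<n}\omega_k\big/\sum_{k<n}Z_k$.

\begin{lemma}\label{lem:tight}
The families $\{\omega_n/Z_n^*\}$ and $\{\bar\omega_n\}$ are tight for the norm topology on $\bS$.
\end{lemma}

\begin{proof}
For words $J,L$ of length $N$, let $M_{J,L}$ be the operator $B\mapsto A_JBA_L$ on $\B(E)$. By lemma \ref{lem:ess},
\[
\iint\norm{M_{J,L}}_e^t\,dJ\,dL\le CZ_NZ_N^e ,
\]
and this tends to $0$ as $N\to\infty$ by the pressure gap. Given $\e>0$, lemma \ref{lem:findim} therefore provides $N$ and a finite dimensional $V\subset\B(E)$ with $\iint\norm{q_VM_{J,L}}^t\,dJ\,dL\le\e$. Splitting a word of length $n\ge2N$ as $JKL$ we get
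\[
\int\dist(B,V)^t\,d\omega_n(B)\le\e Z_{n-2N}.
\]
By separability we can enlarge $V$ so that the same integral is at most $\e$ for $n<2N$. Since $Z_k\ge1$, the integral of $\dist(B,V)^t$ is at most $2\e$ for every measure in the two families.

Now let $\delta>0$ and let $V_j$ be the subspace obtained for $2\e=\delta2^{-j}j^{-t}$. The set of $B\in\bS$ with $\dist(B,V_j)\le1/j$ for all $j\geq 1$ is closed and totally bounded. By Markov's inequality its complement has measure at most $\delta$.
\end{proof}

\begin{lemma}\label{lem:omega}
A subsequence of $\bar\omega_n$ converges weakly to a probability measure $\omega$ such that, for all homogeneous $F$,
\begin{equation}\label{eq:inv}
\iint F(A_iB)\,dm(i)\,d\omega(B)=\int F\,d\omega=\iint F(BA_i)\,dm(i)\,d\omega(B).
\end{equation}
\end{lemma}

\begin{proof}
The function $B\mapsto\int F(A_iB)\,dm$ is homogeneous, and its integral against $\omega_k$ is $\int F\,d\omega_{k+1}$. The same holds for $\int F(BA_i)\,dm$. So $\bar\omega_n$ satisfies \eqref{eq:inv} with an error at most $C(1+Z_n)/\sum_{k<n}Z_k$. Since $Z_k\ge1$ and $Z_n$ does not grow exponentially, this ratio tends to $0$ along a subsequence. Apply lemma \ref{lem:tight} and Prokhorov's theorem.
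\end{proof}

\begin{lemma}\label{lem:XY}
Let $Y$ be the closed span of the ranges of the operators in $\supp\omega$, and let $X$ be the intersection of their kernels. Then $Y\ne0$ and $X\ne E$ are invariant. For a closed invariant subspace $W$:
\begin{enumerate}
\item if $W\subsetneq Y$ then $Y/W$ is full;
\item if $W\not\subset X$ then $W$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators in $\supp\omega$ are non-zero, so $Y\ne0$ and $X\ne E$. Invariance follows from \eqref{eq:inv} with $F(B)=\norm{q_YB}^t$ and $F(B)=\norm{B|_X}^t$. In case (1), iterating \eqref{eq:inv} gives
\[
0<\int\norm{q_WB}^t\,d\omega=\iint_{\abs I=n}\norm{q_WA_IB}^t\,dI\,d\omega\le Z_n(Y/W)\int\norm{q_WB}^t\,d\omega .
\]
In case (2) it gives
\[
0<\int\norm{B|_W}^t\,d\omega=\iint_{\abs I=n}\norm{BA_I|_W}^t\,dI\,d\omega\le Z_n(W)\int\norm{B|_W}^t\,d\omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:chain}]
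We first bound the number of full quotients in a chain. For $a\ge2$ let $s_a(B)$ be the supremum of $\min_{j\ne j'}\norm{Bv_j-Bv_{j'}}$ over $v_1,\dots,v_a$ in the unit ball, and put $s_1(B)=2\norm B$. The sequence $s_a(B)$ decreases, and its limit is at most $\norm B_e$ by the pigeonhole principle.

Suppose that $B$ preserves a chain and has norm greater than $\delta$ on $a$ of its quotients. For each of these choose a unit vector $v_j\in E_j$ with $\dist(Bv_j,E_{j-1})>\delta$. The vectors $Bv_j$ are $\delta$-separated, so $s_a(B)\ge\delta$. Hence the $a$th largest of the quotient norms of $B$ is at most $s_a(B)$. Fix $N$ with $Z_N^e<1$. If the chain has $k$ full quotients $Q$, then
\[
k\le\sum_{Q\text{ full}}Z_N(Q)\le\sum_{a=1}^k\int_{\abs I=N}s_a(A_I)^t\,dI .
\]
By dominated convergence the terms on the right have limit at most $Z_N^e<1$. So $k$ is bounded independently of the chain.

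Choose a chain with the largest possible number of full quotients, and let $Q$ be one of them. By maximality no chain inside $Q$ has two full quotients. Lemma \ref{lem:XY} applied to $Q$ gives a full subspace $Y\subset Q$. Apply lemmas \ref{lem:omega} and \ref{lem:XY} again, now to the collection on $Y$, and let $X\subsetneq Y$ be the resulting kernel. By (1) of the first application, $Y/X$ is full. If $W$ were closed and invariant with $X\subsetneq W\subsetneq Y$, then $Y/W$ would be full for the same reason, and $W$ would be full by (2) of the second application. This is impossible, so $Y/X$ is irreducible. The quotients $X$ and $Q/Y$ are not full, again by maximality. Refine each full quotient $Q$ by $0\subset X\subset Y\subset Q$.
\end{proof}

\section{Irreducible collections}\label{sec:irr}

In this section we prove the following substitute for \eqref{eq:gibbs}.

\begin{theorem}\label{thm:irr}
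Suppose that $\A$ is irreducible and $(\A,t)$ has a pressure gap. Then $Z_n\asymp e^{nP(\A,t)}$. There is a unique equilibrium state $\mu$, it is ergodic, and
\[
d\mu_n(I)=e^{-nP(\A,t)}G(A_I)\,dI
\]
for a homogeneous function $G$ which is strictly positive on $\cS\setminus\{0\}$.
\end{theorem}

We keep the normalization $P(\A,t)=0$. Irreducibility gives $X=0$ and $Y=E$ in lemma \ref{lem:XY}. It also gives the following fact:
\begin{equation}\label{eq:connect}
\text{if }B,B'\ne0\text{ then }BA_KB'\ne0\text{ for some word }K .
\end{equation}
For homogeneous $F$ put $\bar F(B)=\int F(BB'')\,d\omega(B'')$, and define
\[
G_0(B)=\kappa\int\norm{B'B}^t\,d\omega(B'),\qquad G=\bar G_0 .
\]
Since $X=0$, the function $G_0$ vanishes only at $0$. Since $Y=E$, the same is true of $G$. We choose $\kappa$ so that $G(\Id)=1$. Call a homogeneous function $H$ \emph{harmonic} if
\[
\int H(A_iB)\,dm=H(B)=\int H(BA_i)\,dm\qquad\text{for all }B\in\cS .
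\]
By \eqref{eq:inv}, $G$ is harmonic.

\begin{lemma}\label{lem:harm}
Let $H\ge0$ be harmonic with $H(\Id)=1$. Then the measures $H(A_I)\,dI$ are the marginals of an equilibrium state.
\end{lemma}

\begin{proof}
Harmonicity makes these measures consistent on both sides, so they extend to an invariant probability measure $\nu$. As $H(B)\le C\norm B^t$ and $t<t_\infty$, the function $\log^+\norm{A_i}$ is $\nu_1$-integrable, and
\[
D(\nu_n\|m^n)\le\log C+t\int\log\norm{A_I}\,d\nu_n .
\]
Dividing by $n$ we find that $h(\nu)>-\infty$ and $h(\nu)+t\Lambda(\A,\nu)\ge0$.
\end{proof}

Let $\mu$ be the equilibrium state given by $G$. The rest of the argument follows Bowen \cite{Bo}. As in \cite{CT}, we only use the lower Gibbs bound on a set of good words.

\begin{proof}[Proof of theorem \ref{thm:irr}]
\emph{The sequence $Z_n$ is bounded.} Take a compact $\K\subset\bS$ with $\omega_n(\bS\setminus\K)\le Z_n^*/2$ for all $n$. Whenever $Z_n=Z_n^*$ we have
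\[
1=\int G\,d\omega_n\ge\tfrac12Z_n\min_\K G .
\]
So $Z_n\le C$ for all $n$, and the family $\{\omega_n\}$ is itself tight. For compact $\K\subset\bS$ let $\Gamma_n(\K)$ be the set of $I\in\Sigma^n$ with $A_I/\norm{A_I}\in\K$. We have $\mu_n\le Cw_n$ everywhere, and $\mu_n\ge(\min_\K G)\,w_n$ on $\Gamma_n(\K)$. By tightness, for any sets $\Omega_n\subset\Sigma^n$,
\begin{equation}\label{eq:contig}
\mu_n(\Omega_n)\to0\quad\Longrightarrow\quad w_n(\Omega_n)\to0 .
\end{equation}

\emph{The measure $\mu$ is ergodic.} Suppose that $\Omega$ is an invariant set with $0<\mu(\Omega)<1$. Approximating $\Omega$ and using its invariance, we find $\Omega_n\subset\Sigma^n$ with $\mu([\Omega_n]\triangle\Omega)\to0$. Then
\begin{equation}\label{eq:erg}
\mu([\Omega_n]\cap\sigma^{-n-k}[\Omega_n^c])\to0\qquad\text{for every }k\ge0 .
\end{equation}
Since $\mu_n\le Cw_n$, there is a compact $\K$ such that $w_n(\Omega_n\cap\Gamma_n(\K))$ and $w_n(\Omega_n^c\cap\Gamma_n(\K))$ are bounded below for large $n$. By \eqref{eq:connect}, continuity and compactness, there are $N$ and $\delta>0$ with
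\[
\sum_{k\le N}\int_{\abs K=k}G(BA_KB')\,dK\ge\delta\qquad\text{for all }B,B'\in\K .
\]
Hence the sum over $k\le N$ of the quantities in \eqref{eq:erg} is at least $\delta\,w_n(\Omega_n\cap\Gamma_n(\K))\,w_n(\Omega_n^c\cap\Gamma_n(\K))$. This is a contradiction.

\emph{The equilibrium state is unique.} Let $\nu$ be an equilibrium state. By \eqref{eq:var} we have $D(\nu_n\|w_n)\le0$. Apply Jensen's inequality on $\Omega_n$ and on its complement, and use $Z_n\le C$. This gives
\[
\nu_n(\Omega_n)\log\frac1{w_n(\Omega_n)}\le\log(2C)\qquad\text{for all }\Omega_n\subset\Sigma^n .
\]
Together with \eqref{eq:contig}, this shows that $\mu_n(\Omega_n)\to0$ implies $\nu_n(\Omega_n)\to0$. Every Borel set can be approximated in $\mu+\nu$ by sets depending on finitely many coordinates, and both measures are invariant. Therefore $\nu\ll\mu$, and $\nu=\mu$ by ergodicity.
\end{proof}

\begin{corollary}\label{cor:harm}
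Every harmonic $H\ge0$ satisfies $H=H(\Id)\,G$ on $\cS$.
\end{corollary}

\begin{proof}
If $H(\Id)=0$ then $\int_{\abs I=n}H(A_I)\,dI=0$ for every $n$. Otherwise lemma \ref{lem:harm} and uniqueness apply to $H/H(\Id)$. In both cases the identity holds at almost every $A_I$, and so on $\cS$ by continuity and homogeneity.
\end{proof}

\section{Transfer operators on an exterior power}\label{sec:transfer}

We now prove the following theorem.

\begin{theorem}\label{thm:mix}
Suppose that $\A$ is irreducible and $(\A,t)$ has a pressure gap. Then the equilibrium state is exponentially weak Bernoulli up to a period, and $P(\A,\cdot)$ is real analytic near $t$.
\end{theorem}

The operator used in \cite{GL,Pi} acts on functions on projective space. There are two obstacles to using it here. Projective space is not compact, and the products may act on a subspace by rotations, in which case there need not be a spectral gap. The next proposition deals with both. Let $r$ be the least rank of a non-zero element of $\cS$. This number does not depend on $t$. For matrices, the role of the least rank and the martingale below go back to Guivarc'h and Raugi \cite{GR}; see also \cite{BPS}.

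\begin{proposition}\label{prop:rank}
The rank $r$ is finite, and every weak limit point $\omega'$ of $(\omega_n)$ is supported on operators of rank $r$.
\end{proposition}

\begin{proof}
Let $v_k(B)$ be the maximal expansion of $k$-dimensional volume by $B$, as in lemma \ref{lem:vol}. Fix $N$ with $Z_N^e<1$. By that lemma and the reverse Fatou inequality, there is $k$ with $\int_{\abs I=N}v_k(A_I)^{t/k}\,dI<1$. Sub-multiplicativity then gives $\int v_k^{t/k}\,d\omega_n\to0$. As $v_k$ is lower semi-continuous, it vanishes $\omega'$-almost everywhere. The mass of $\omega'$ is at least $1$, so $\bS$ contains operators of rank less than $k$. Thus $r<\infty$.

Let $F$ be homogeneous with $0\le F\le G_0$. By \eqref{eq:inv} we have $\int\bar F(BA_i)\,dm=\bar F(B)$. Hence
\[
M_n(x)=\bar F(A_{x_0\cdots x_{n-1}})/G(A_{x_0\cdots x_{n-1}})
\]
is a martingale for $\mu$ with values in $[0,1]$, and it converges in $L^1$. For fixed $k$ we have $\int\abs{M_{n+k}-M_n}\,d\mu=\int\Delta_k\,d\omega_n$, where
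\[
\Delta_k(B)=\int_{\abs K=k}\Big|\bar F(BA_K)-\frac{\bar F(B)}{G(B)}\,G(BA_K)\Big|\,dK .
\]
The function $\Delta_k$ is bounded and continuous on $\bS$, so it vanishes on $\supp\omega'$. By continuity and homogeneity it follows that
\begin{equation}\label{eq:mart}
\bar F(BT)\,G(B)=\bar F(B)\,G(BT)\qquad\text{for all }B\in\supp\omega',\ T\in\cS .
\end{equation}

Fix $B\in\supp\omega'$. By \eqref{eq:connect} there is $T\in\cS$ of rank $r$ with $BT\ne0$. Let $R$ be the range of $BT$, and take
\[
F(B')=\min\{G_0(B'),\norm{q_RB'}^t\}.
\]
Then $\bar F(BT)=0$ and $G(BT)>0$, so $\bar F(B)=0$ by \eqref{eq:mart}. This means that $q_RBB''=0$ for every $B''\in\supp\omega$. The ranges of these $B''$ span a dense subspace, so $B$ maps $E$ into $R$. Its rank is therefore at most $r$, and equal to $r$ by minimality.
\end{proof}

Let $\wh E=\bigwedge^rE$, with the norm $\norm v=\sup\abs{(\xi_1\wedge\dots\wedge\xi_r)(v)}$ over functionals $\xi_j$ of norm at most $1$. Write $\wh B=\bigwedge^rB$. The map $B\mapsto\wh B$ is multiplicative and norm continuous, and $\|\wh B\|\le\norm B^r$. If $B$ has rank $r$ then $\wh B$ has rank one.

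Put $\tau=t/r$ and fix $0<\alpha<\min\{1,\tau\}$. Let $\cH$ be the Banach space of complex valued, even, $\alpha$-H\"older functions on the unit sphere of $\wh E$. We extend each $f\in\cH$ to $\wh E$ by $f(cv)=\abs c^\tau f(v)$. Define
\[
C_Bf=f\circ\wh B,\qquad L_I=C_{A_I},\qquad Lf(v)=\int f(\wh A_iv)\,dm(i).
\]
Then $L_{IJ}=L_JL_I$, and $\norm{C_B}\le C\norm B^t$ by lemma \ref{lem:ext}. Also
\begin{equation}\label{eq:Ln}
L^nf(v)=\int C_Bf(v)\,d\omega_n(B),\qquad\norm{L^n}\le CZ_n\le C .
\end{equation}
In general $C_B$ does not depend continuously on $B$ in the operator norm. It does so at the points that matter.

\begin{lemma}\label{lem:cont}
If $B_0\in\bS$ has rank $r$, then $C_{B_0}$ has rank one, and $\norm{C_B-C_{B_0}}\to0$ as $B\to B_0$ in $\bS$.
\end{lemma}

\begin{proof}
Write $\wh B_0v=\xi(v)u$ with $\norm u=1$ and $\norm\xi\le1$. Then $C_{B_0}f=f(u)\abs\xi^\tau$, which proves the first claim.

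Let $\norm f_\cH\le1$. By lemma \ref{lem:ext} and homogeneity, the H\"older constant of $f$ on the ball of radius $\rho$ is at most $C\rho^{\tau-\alpha}$. Suppose that $\|\wh B-\wh B_0\|\le\e\le\rho\le1$, and let $T$ be either $\wh B$ or $\wh B_0$. Take unit vectors $v,w$ with $d=\norm{v-w}\le\rho$.

If $\abs{\xi(v)}\le2\rho$, then $Tv$ and $Tw$ lie in the ball of radius $4\rho$. So $\abs{f(Tv)-f(Tw)}\le C\rho^{\tau-\alpha}d^\alpha$.

Otherwise put $a=\xi(w-v)/\xi(v)$, so that $\abs a\le d/2\rho\le1/2$. The vector $w-(1+a)v$ lies in $\ker\xi$ and has norm at most $2d/\rho$. Thus $\norm{Tw-(1+a)Tv}\le2\e d/\rho$. As $f((1+a)Tv)=(1+a)^\tau f(Tv)$, we get
\[
\abs{f(Tv)-f(Tw)}\le Cd/\rho+C(\e d/\rho)^\alpha .
\]

The function $C_Bf-C_{B_0}f$ is bounded by $C\e^\alpha$ on the unit sphere. We use this bound for $d>d_0$, and the two preceding bounds for $d\le d_0$, where $d_0\le\rho$. The result is
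\[
\norm{C_B-C_{B_0}}\le C\big(\rho^{\tau-\alpha}+d_0^{1-\alpha}/\rho+(\e/d_0)^\alpha\big).
\]
Choose $\rho$ small, then $d_0$, and then $\e$.
\end{proof}

\begin{proposition}\label{prop:spec}
There are a finite subset $\mathcal Z$ of the unit circle, finite rank spectral projections $\Pi_\zeta$, and $\gamma<1$ such that
\begin{equation}\label{eq:spec}
\Big\|L^n-\sum_{\zeta\in\mathcal Z}\zeta^n\Pi_\zeta\Big\|\le C\gamma^n .
\end{equation}
Moreover $1$ is an algebraically simple eigenvalue of $L$, and $\Pi=\Pi_1$ satisfies
\begin{equation}\label{eq:PiCPi}
\Pi C_B\Pi=G(B)\,\Pi\qquad\text{for all }B\in\cS .
\end{equation}
\end{proposition}

\begin{proof}
Let $\e>0$ and take a compact $\K\subset\bS$ with $\omega_n(\bS\setminus\K)\le\e$ for all $n$. The operators of rank $r$ in $\K$ form a compact set. By lemma \ref{lem:cont} we can cover it by finitely many open sets $O_a$, each containing an operator $B_a$ of rank $r$, such that $\norm{C_B-C_{B_a}}\le\e$ on $O_a$. The closed set $\K\setminus\bigcup O_a$ is null for every limit point of $(\omega_n)$ by proposition \ref{prop:rank}, so its $\omega_n$-measure tends to $0$. By \eqref{eq:Ln}, for large $n$ the operator $L^n$ is within $C\e$ of a linear combination of the $C_{B_a}$. These have rank one, so the essential spectral radius of $L$ is less than $1$. Since $L$ is power bounded, it has no Jordan blocks on the unit circle, and \eqref{eq:spec} follows.

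Let $\Pi$ be the norm limit of $\frac1n\sum_{k<n}L^k$. Compute it along the subsequence in lemma \ref{lem:omega}, refined so that $\frac1n\sum_{k<n}Z_k$ converges to some $c\ge1$. We obtain
\[
\Pi f(v)=c\int f(\wh Bv)\,d\omega(B).
\]
Every $B\in\bS$ has rank at least $r$, so $\wh B\ne0$. Taking $f=1$ on the sphere shows that $\Pi\ne0$, and so $1\in\mathcal Z$. For $f\ge0$ and a unit vector $v$, the function
\[
H(B)=(\Pi C_B\Pi f)(v)=c^2\iint f(\wh B'\wh B\wh B''v)\,d\omega(B')\,d\omega(B'')
\]
is non-negative, and harmonic by \eqref{eq:inv}. By corollary \ref{cor:harm} it equals $G(B)\,\Pi f(v)$. Non-negative functions span $\cH$, so \eqref{eq:PiCPi} holds. Finally take $B\in\cS$ of rank $r$ in \eqref{eq:PiCPi}. The left side has rank at most one and $G(B)>0$. Hence $\Pi$ has rank one.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:mix}]
\emph{Analyticity.} For complex $z$ near $t$ define an operator on $\cH$ by
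\[
\mathcal L_zf(v)=\int\|\wh A_iv\|^{z/r}f\big(\wh A_iv/\|\wh A_iv\|\big)\,dm(i),
\]
where the integrand is $0$ if $\wh A_iv=0$. These operators are locally bounded by lemma \ref{lem:ext}, and $\mathcal L_zf(v)$ is holomorphic in $z$ for each $f$ and $v$. The norm of $\cH$ is determined by point evaluations, so Cauchy's estimates show that $z\mapsto\mathcal L_z$ is holomorphic in the operator norm. By analytic perturbation theory \cite[Chapter VII]{Ka}, the spectrum of $\mathcal L_z$ near $1$ is a single eigenvalue $\lambda(z)$, holomorphic in $z$.

For real $s$ near $t$ there is still a pressure gap, and $\alpha<s/r$. Proposition \ref{prop:spec} at the parameter $s$ shows that $e^{P(\A,s)}$ is an eigenvalue of $\mathcal L_s$ on the same space $\cH$. The pressure is continuous, so $P(\A,s)=\log\lambda(s)$.

\emph{Mixing.} Write $\Pi f=\ell(f)\phi$ with $\ell(\phi)=1$. Under $\mu$ the words $I=x_{-l}\cdots x_{-1}$ and $J=x_n\cdots x_{n+l-1}$ have joint density
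\[
g_n(I,J)=\int_{\abs K=n}G(A_IA_KA_J)\,dK=\ell(L_JL^nL_I\phi),
\]
by \eqref{eq:PiCPi} and Fubini's theorem. Put $g^\zeta(I,J)=\ell(L_J\Pi_\zeta L_I\phi)$. By \eqref{eq:spec},
\begin{equation}\label{eq:mix}
\Big|g_n(I,J)-\sum_{\zeta\in\mathcal Z}\zeta^ng^\zeta(I,J)\Big|\le C\gamma^n\norm{A_I}^t\norm{A_J}^t .
\end{equation}
The integral of the right side is $C\gamma^nZ_l^2\le C\gamma^n$, uniformly in $l$.

It remains to identify the sum. For $\abs\zeta=1$ let $\Theta_\zeta$ be the orthogonal projection of $L^2(\mu)$ onto $\{f:f\circ\sigma=\zeta f\}$. Let $f$ be a bounded function of $x_{-l}\cdots x_{-1}$ and $f'$ a bounded function of $x_0\cdots x_{l-1}$. Take Ces\`aro averages of $\zeta^{-n}\int f\cdot f'\circ\sigma^n\,d\mu$. The mean ergodic theorem and \eqref{eq:mix} give
\begin{equation}\label{eq:koop}
\int f\,\Theta_\zeta f'\,d\mu=\iint f(I)f'(J)\,g^\zeta(I,J)\,dI\,dJ ,
\end{equation}
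where $g^\zeta=0$ for $\zeta\notin\mathcal Z$. Shifting $f$ or $f'$ multiplies the left side by a constant of modulus one, and functions of finitely many coordinates are dense. So $\Theta_\zeta=0$ for $\zeta\notin\mathcal Z$.

The eigenvalues of an ergodic system form a group, so here they are the $p$th roots of unity for some $p$. The eigenfunctions span the functions that are measurable for a cyclic partition $X_0,\dots,X_{p-1}$. This partition is measurable (mod $0$) with respect to $(x_j)_{j<0}$. Indeed $\Theta_\zeta f$ is a limit of averages of $\zeta^nf\circ\sigma^{-n}$, and for each eigenvalue $\zeta$ it is non-zero for some $f$ as above.

Write $\nu^j=\mu(\cdot|X_j)$. Multiplying \eqref{eq:koop} by $\zeta^n$ and summing gives
\[
\iint f(I)f'(J)\sum_\zeta\zeta^ng^\zeta(I,J)\,dI\,dJ=\frac1p\sum_{j=0}^{p-1}\int f\,d\nu^j\int f'\circ\sigma^n\,d\nu^j .
\]
Now let $l\to\infty$ in \eqref{eq:mix}. The joint law of $(x_j)_{j<0}$ and $(x_j)_{j\ge n}$ under $\mu$ is within $C\gamma^n$, in total variation, of the average over $j$ of the product of their laws under $\nu^j$. Restrict both measures to the event $X_j$, which depends only on the past. We find that the joint law under $\nu^j$ is within $pC\gamma^n$ of the product of its marginals. Since $\sigma$ permutes the $\nu^j$, the same bound holds wherever the sequence is cut. Thus $\beta_{\nu^0}(n)\le pC\gamma^n$.
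\end{proof}

If $E$ is finite dimensional then $\bS$ is compact, so $G(B)\asymp\norm B^t$. When $p=1$, the estimate \eqref{eq:mix} then says that $\mu$ is $\psi$-mixing at an exponential rate.

\section{The general case}\label{sec:main}

To pass from irreducible subquotients to $E$ we need one more lemma. Invariant subspaces need not be complemented, so we cannot use block matrices.

\begin{lemma}\label{lem:max}
Let $Q_1,\dots,Q_l$ be the quotients of a finite chain of closed invariant subspaces from $0$ to $E$. Then $P(\A,s)=\max_jP(Q_j,s)$ for all $s$. If $\nu$ is invariant and $h(\nu)>-\infty$, then the limits
\[
\lambda(x)=\lim_{n\to\infty}\tfrac1n\log\norm{A_{x_0\cdots x_{n-1}}},\qquad\lambda_{Q}(x)=\lim_{n\to\infty}\tfrac1n\log\norm{(A_{x_0\cdots x_{n-1}})_{Q}}
\]
satisfy $\lambda=\max_j\lambda_{Q_j}$ almost everywhere.
\end{lemma}

\begin{proof}
The limits exist by Kingman's theorem, and the inequalities $\ge$ are clear. By induction it suffices to treat a chain $0\subset W\subset E$. Let $B,B'$ preserve $W$ and let $v$ be a unit vector. Approximating $B'v$ by an almost nearest point of $W$ gives
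\[
\norm{BB'}\le2\norm{B_W}\norm{B'}+\norm B\,\|B'_{E/W}\| .
\]
Apply this to the two halves of a word of length $2n$. Integrating the $s$th power gives $2P\le P+\max\{P(W),P(E/W)\}$. Taking limits in $\nu$-probability, and using the invariance of the limits, gives $2\lambda\le\lambda+\max\{\lambda_W,\lambda_{E/W}\}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Take the chain of theorem \ref{thm:chain}. By lemma \ref{lem:max} it has at least one full quotient. Each full quotient $Q$ is irreducible and has a pressure gap, so it has a unique equilibrium state $\mu^Q$. Since $\Lambda(\A,\mu^Q)\ge\Lambda(Q,\mu^Q)$, the measure $\mu^Q$ is an equilibrium state for $\A$, and these two exponents are equal. Convex combinations of the $\mu^Q$ are equilibrium states as well.

Conversely let $\nu$ be an equilibrium state for $\A$. By lemma \ref{lem:max} we can split $\Sigma^\Z$ (mod $0$) into finitely many invariant sets, on each of which $\lambda=\lambda_Q$ for a single quotient $Q$. Let $\nu'$ be the normalized restriction of $\nu$ to one of these sets of positive measure. As $h+t\Lambda$ is affine, $\nu'$ is an equilibrium state, and so
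\[
P(\A,t)=h(\nu')+t\Lambda(Q,\nu')\le P(Q,t).
\]
Thus $Q$ is full and $\nu'=\mu^Q$. This proves (1), and (2) follows from theorem \ref{thm:mix}. The last sentence of the theorem is contained in theorem \ref{thm:irr}.

By lemma \ref{lem:max} and continuity, for $s$ near $t$ the pressure $P(\A,s)$ is the maximum of $P(Q,s)$ over the quotients that are full at $t$. These functions are analytic by theorem \ref{thm:mix}. We have $P(Q,s)\ge h(\mu^Q)+s\Lambda(Q,\mu^Q)$ with equality at $t$, which identifies the derivative.

It remains to see that $P(Q,s)$ depends only on $\mu^Q$, so that one function for each ergodic equilibrium state is enough. Let $G$ be the function of theorem \ref{thm:irr} for $(Q,t)$. Then $G^{s/t}$ is homogeneous of degree $s$ and strictly positive away from $0$. At the parameter $s$, after normalizing the pressure, the measures $\omega_n$ are tight and have mass between $1$ and $C$. Therefore
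\[
\int_{\abs I=n}\Big(\frac{d\mu^Q_n}{dm^n}\Big)^{s/t}dI=\int_{\abs I=n}G\big((A_I)_Q\big)^{s/t}\,dI\asymp e^{nP(Q,s)} .
\]
The left side depends only on $\mu^Q$.
\end{proof}

The same analysis gives a formula for the pressure in terms of the spectral radius $\rho$. For the joint spectral radius, which corresponds to $t=\infty$, this is the generalized Berger--Wang formula \cite{ST,Mo12}.

\begin{corollary}\label{cor:bw}
For every collection $\A$ and every $t\in(0,t_\infty)$,
\[
P(\A,t)=\max\Big\{P_e(\A,t),\ \limsup_{n\to\infty}\frac1n\log\int_{\abs I=n}\rho(A_I)^t\,dI\Big\}.
\]
\end{corollary}

\begin{proof}
Only $\le$ needs proof, and we may assume that $P_e<P=0$. The spectral radius does not increase on a subquotient, so by theorem \ref{thm:chain} and lemma \ref{lem:max} we may assume that $\A$ is irreducible. Let $\omega_{n_j}\to\omega'$ and let $B\in\supp\omega'$. Choose a word $K$ with $BA_KB\ne0$. Both $B$ and $BA_KB$ have rank $r$, so $BA_K$ maps the range of $B$ onto itself. It therefore has a non-zero eigenvalue, which is isolated and persists under perturbation. So there are open sets $O\ni B$ and $O'\ni A_K$, and $c>0$, with $\rho(B'B'')\ge c$ on $O\times O'$. Hence
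\[
\int_{\abs I=n_j+\abs K}\rho(A_I)^t\,dI\ge c^t\,\omega_{n_j}(O)\,m^{\abs K}\{K':A_{K'}\in O'\},
\]
and the right side is bounded below for large $j$.
\end{proof}

\section{H\"older cocycles and factors of Gibbs states}\label{sec:appl}

In this section $\Sigma$ is finite and $m$ is counting measure. Let $X\subset\Sigma^\Z$ be a shift of finite type and let $A:X\to\B(E)$ be H\"older continuous. Put $A^{(n)}(x)=A(x)A(\sigma x)\cdots A(\sigma^{n-1}x)$. Let $\Lambda(A,\mu)$ and $\Lambda_e(A,\mu)$ be the limits of $\frac1n\int\log\|A^{(n)}\|\,d\mu$ and $\frac1n\int\log\|A^{(n)}\|_e\,d\mu$. Let $P(A,t)$ and $P_e(A,t)$ be the suprema of $h+t\Lambda$ and $h+t\Lambda_e$ over ergodic measures. When $A(x)$ depends only on $x_0$, these agree with the earlier definitions by the sub-additive variational principle \cite{CFH}.

\begin{theorem}\label{thm:holder}
If $P_e(A,t)<P(A,t)$, then assertions (1)--(3) of theorem \ref{thm:main} hold for the cocycle $A$. In particular they hold for all $t>0$ if $A$ takes compact values and has finite pressure.
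\end{theorem}

\begin{proof}
We construct a collection on a larger space which has the same exponents $\Lambda$ and still has a pressure gap. First extend $A$ to the full shift. To do so, compose it with a Lipschitz retraction onto $X$, and then set it to $0$ wherever a forbidden word starts at coordinate $0$. Ergodic measures not supported on $X$ now have exponent $-\infty$. Let $\theta<1$ be such that $\norm{A(x)-A(x')}\le C\theta^k$ whenever $x_j=x'_j$ for $\abs j\le k$, and put $\eta=\sqrt\theta$.

Let $\wt E$ be the space of $E$-valued functions of the past $y=(y_j)_{j<0}$ with finite norm
\[
\norm f_\eta=\sup\norm f+\sup_{k\geq0}\eta^{-k}\var_kf .
\]
Here $\var_k$ is the variation over pairs that agree in their last $k$ coordinates. Writing $x^+=(x_j)_{j\ge0}$, define
\[
(\wt A(x)f)(y)=A(y.x^+)f(yx_0).
\]
This cocycle is H\"older, because $\theta^{\max\{k,l\}}\le\eta^k\eta^l$. It depends only on $x^+$. If $A$ depends only on $(x_j)_{j\le0}$, then $\wt A$ depends only on $x_0$. We claim that for ergodic $\mu$ and $0<\delta<1$,
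\begin{equation}\label{eq:lift}
\begin{gathered}
\Lambda(\wt A,\mu)=\Lambda(A,\mu),\\
\Lambda_e(\wt A,\mu)\le\max\{\Lambda(A,\mu)+\delta\log\eta,\ \Lambda_e(A,\mu)-\delta\log\eta\}.
\end{gathered}
\end{equation}
Taking $\delta$ small, this shows that $\wt A$ inherits the gap.

Fix real numbers $a>\Lambda(A,\mu)$ and $b>\Lambda_e(A,\mu)$. There are locally constant functions $\varphi,\psi$ with $\int\varphi\,d\mu<a$ and $\int\psi\,d\mu<b$ such that, for all $x$ and $n\geq1$,
\[
\|A^{(n)}(x)\|\le Ce^{S_n\varphi(x)},\qquad\|A^{(n)}(x)\|_e\le Ce^{S_n\psi(x)} .
\]
Indeed, take $\varphi$ slightly above $\frac1k\log\max\{\|A^{(k)}\|,\e\}$ with $k$ large and $\e$ small, and average over the $k$ ways of cutting a product into blocks of length $k$. The same works for $\psi$.

Fix $x$ and put $I=x_0\cdots x_{n-1}$ and $M(y)=A^{(n)}(y.x^+)$. Then $(\wt A^{(n)}(x)f)(y)=M(y)f(yI)$. Changing the past changes $S_n\varphi$ and $S_n\psi$ by a bounded amount. Replacing the factors of $M$ one at a time, we get
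\[
\sup\norm M\le Ce^{S_n\varphi(x)},\qquad\var_lM\le C\sum_{j<n}\theta^{l+j}e^{S_n\varphi(x)}\le C\theta^le^{S_n\varphi(x)} .
\]
Hence $\|\wt A^{(n)}(x)\|\le Ce^{S_n\varphi(x)}$. Testing on constant functions gives $\|\wt A^{(n)}(x)\|\ge\|A^{(n)}(x)\|$. The equality in \eqref{eq:lift} follows.

Now let $l\le n$ and fix a past $y^*$. Replacing $f(yI)$ by $f(y^*I)$ makes an error of $\eta$-norm at most $C\eta^n\norm f_\eta$. Let $M_l$ depend on the last $l$ coordinates only, and agree with $M$ at one point of each such cylinder. Then $\norm{M-M_l}_\eta\le C\eta^le^{S_n\varphi(x)}$. The function $M_l$ takes finitely many values, so the operator $f\mapsto M_l(\cdot)f(y^*I)$ has essential norm at most $C\eta^{-l}\sup\norm{M}_e$. Altogether
\[
\|\wt A^{(n)}(x)\|_e\le C\eta^le^{S_n\varphi(x)}+C\eta^{-l}e^{S_n\psi(x)} .
\]
Taking $l=\lfloor\delta n\rfloor$ and using the ergodic theorem proves \eqref{eq:lift}.

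Finally put $(\iota x)_j=x_{-j}$ and $A^\dagger(x)=A(\iota x)^*$. The products of $A^\dagger$ are the adjoints of those of $A$ along the reversed orbit. By lemma \ref{lem:ess} we have $\Lambda(A^\dagger,\iota_*\mu)=\Lambda(A,\mu)$ and $\Lambda_e(A^\dagger,\iota_*\mu)\le\Lambda_e(A,\mu)$. Also $\iota_*$ preserves entropy. Apply in turn the operations $\sim$, $\dagger$, $\sim$, $\dagger$. The result depends only on $x_0$, has the same exponent $\Lambda$ as $A$ for every measure, and has a pressure gap. Theorem \ref{thm:main} applies to it.
\end{proof}

We end with the factors that motivated the use of operators in \cite{Pi}. No mixing condition is imposed on the fibres of the factor map.

\begin{corollary}\label{cor:factor}
Let $\nu$ be the image under a sliding block code of the Gibbs state of a H\"older potential on a mixing shift of finite type. Then $q\mapsto\lim\frac1n\log\sum_{\abs J=n}\nu[J]^q$ is real analytic on $(0,\infty)$.
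\end{corollary}

\begin{proof}
After recoding, we may assume that the code $\pi$ is a one block map and that the potential $\varphi$ is one-sided, has pressure zero, and satisfies $\var_k\varphi\le C\theta^k$. On the space of functions with $\var_kf=O(\theta^k)$ put
\[
R_Jf(x)=\sum_{\pi I=J,\ Ix\text{ admissible}}e^{S_n\varphi(Ix)}f(Ix),\qquad n=\abs J .
\]
Let $A_j=R_j^*$, so that $A_J=R_J^*$. Bounded distortion and the scalar Gibbs inequality give $\norm{A_J}\asymp\nu[J]$. Approximating $f$ by a function of $n$ coordinates shows that $R_J$ is within $C\theta^n\nu[J]$ of an operator of finite rank. So the function in the statement is $P(\A,q)$, and $P_e(\A,q)\le P(\A,q)+q\log\theta$.

Since the shift is mixing, there are $N$ and $\delta>0$ with $\sum_{\abs K=N}\nu[JKJ']\ge\delta\nu[J]\nu[J']$ for all $J,J'$. A sub-multiplicative potential that is quasi-multiplicative in this sense has a unique equilibrium state \cite[Theorem 5.5]{Fe}. This applies to $\norm{A_J}^q$ for every $q>0$, and the result follows from theorem \ref{thm:main}(3).
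\end{proof}

\section{Appendix}

This appendix contains four elementary lemmas used above. Estimates like the first appear in \cite{ST}, and the volumes in the third are those used in \cite{Bl}. We write $U_V$ for the closed unit ball of $V$.

\begin{lemma}\label{lem:ess}
The essential norm is a sub-multiplicative seminorm, bounded by twice the norm, and it vanishes exactly on compact operators. It does not increase on subquotients. If $S\in\B(E')$ and $T\in\B(E)$, then the operator $B\mapsto SBT$ on $\B(E,E')$ has essential norm at most
\[
\norm S_e\norm T+2\norm S\norm T_e .
\]
In particular $\norm{T^*}_e\le2\norm T_e$.
\end{lemma}

\begin{proof}
The first two sentences follow from the definition, because a set of diameter $\delta$ lies in a ball of radius $\delta$. Let $\delta>\norm S_e$ and $\delta'>\norm T_e$. Choose $y_1,\dots,y_l\in T(U_E)$ that are $\delta'$-dense in $T(U_E)$. For $\norm B\le1$ each $SBy_k$ lies in $\norm TS(U_{E'})$, which can be partitioned into finitely many sets of diameter at most $\delta\norm T$. Sort the operators $B$ into finitely many classes according to which sets contain $SBy_1,\dots,SBy_l$. For $B,B'$ in one class and $x\in U_E$, choose $y_k$ within $\delta'$ of $Tx$. This gives
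\[
\norm{S(B-B')Tx}\le\delta\norm T+2\norm S\delta' .
\]
For the last statement take $E'=\R$ and $S=\Id$.
\end{proof}

\begin{lemma}\label{lem:findim}
Let $(T_a)$ be a Borel family of operators with separable range and $\int\norm{T_a}^t\,da<\infty$. Then the infimum of $\int\norm{q_VT_a}^t\,da$ over finite dimensional subspaces $V$ is at most $\int\norm{T_a}_e^t\,da$.
\end{lemma}

\begin{proof}
For a single $T$ we have $\inf_V\norm{q_VT}\le\norm T_e$, as we see by letting $V$ contain one point from each set of a cover. So there is an increasing sequence $V_k$ with $\lim_k\norm{q_{V_k}T}\le\norm T_e$ for all $T$ in a countable dense subset of the range. By continuity this holds on the whole range. Now use dominated convergence.
\end{proof}

For a $k$-dimensional subspace $V\subset E$ with a Haar measure $\vol$, put
\[
\det(B|V)=\frac{\vol U_V}{\vol\{v\in V:\norm{Bv}\le1\}},\qquad v_k(B)=\sup_{\dim V=k}\det(B|V).
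\]
We set $v_k=0$ if $\dim E<k$.

\begin{lemma}\label{lem:vol}
The function $v_k$ is lower semi-continuous, sub-multiplicative and homogeneous of degree $k$. It vanishes exactly on operators of rank less than $k$. Moreover $v_k(B)\le\norm B^k$ and $\limsup_kv_k(B)^{1/k}\le\norm B_e$.
\end{lemma}

\begin{proof}
The function $\det(B|V)$ is continuous in $B$, and vanishes exactly when $B$ is not injective on $V$. Otherwise it is the ratio of the volumes of $B(U_V)$ and $U_{BV}$, so that $\det(B'B|V)=\det(B'|BV)\det(B|V)$. This gives everything except the last inequality. If $B(U_E)$ is a union of $l$ sets of diameter at most $\delta$, then $B(U_V)$ is covered by $l$ translates of $\delta U_{BV}$. Hence $v_k(B)\le l\delta^k$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $f$ be $\alpha$-H\"older on the unit sphere of a normed space, and let $\operatorname{Re}z\ge\alpha$. Put $f^z(v)=\norm v^zf(v/\norm v)$ and $f^z(0)=0$. Then on the unit ball $f^z$ has $\alpha$-H\"older constant at most $(2+\abs z/\alpha)\norm f_{C^\alpha}$.
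\end{lemma}

\begin{proof}
For $0\le b\le a\le1$ we have
\[
\abs{a^z-b^z}\le\abs z\int_b^ax^{\alpha-1}\,dx\le\frac{\abs z}\alpha(a-b)^\alpha .
\]
This settles the case where one of the two vectors is $0$. For $0<\norm w\le\norm v\le1$, the normalized vectors are at distance at most $2\norm{v-w}/\norm w$. Hence
\[
\abs{f^z(v)-f^z(w)}\le\Big(\frac{\abs z}\alpha+2^\alpha\norm w^{\operatorname{Re}z-\alpha}\Big)\norm f_{C^\alpha}\norm{v-w}^\alpha .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BPS} T. Benoist, C. Pellegrini and A. Szczepanek. Dark subspaces and invariant measures of quantum trajectories. arXiv:2409.18655.

\bibitem{Bl} A. Blumenthal. A volume-based approach to the multiplicative ergodic theorem on Banach spaces. \emph{Discrete Contin. Dyn. Syst.} 36, 2016.

\bibitem{BM} J. Bochi and I. D. Morris. Equilibrium states of generalised singular value potentials and applications to affine iterated function systems. \emph{Geom. Funct. Anal.} 28, 2018.

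\bibitem{Bo} R. Bowen. Some systems with unique equilibrium states. \emph{Math. Systems Theory} 8, 1974.

\bibitem{Br} R. C. Bradley. On the $\psi$-mixing condition for stationary random sequences. \emph{Trans. Amer. Math. Soc.} 276, 1983.

\bibitem{CP} B. Call and K. Park. Bernoulli property of subadditive equilibrium states. arXiv:2109.10721.

\bibitem{CFH} Y.-L. Cao, D.-J. Feng and W. Huang. The thermodynamic formalism for sub-additive potentials. \emph{Discrete Contin. Dyn. Syst.} 20, 2008.

\bibitem{CT} V. Climenhaga and D. J. Thompson. Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors. \emph{Israel J. Math.} 192, 2012.

\bibitem{Fe} D.-J. Feng. Equilibrium states for factor maps between subshifts. \emph{Adv. Math.} 226, 2011.

\bibitem{FK} D.-J. Feng and A. K\"aenm\"aki. Equilibrium states of the pressure function for products of matrices. \emph{Discrete Contin. Dyn. Syst.} 30, 2011.

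\bibitem{FO} N. A. Friedman and D. S. Ornstein. On isomorphism of weak Bernoulli transformations. \emph{Adv. Math.} 5, 1970.

\bibitem{GL} Y. Guivarc'h and \'E. Le Page. Simplicit\'e de spectres de Lyapounov et propri\'et\'e d'isolation spectrale pour une famille d'op\'erateurs de transfert sur l'espace projectif. In \emph{Random walks and geometry}, de Gruyter, 2004.

\bibitem{GR} Y. Guivarc'h and A. Raugi. Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence. \emph{Z. Wahrsch. Verw. Gebiete} 69, 1985.

\bibitem{HR} M. Hairer and T. Rosati. Spectral gap for projective processes of linear SPDEs. arXiv:2307.07472.

\bibitem{Ha} A. Hautec\oe ur. Analyticity of the pressure function for products of matrices. arXiv:2501.03590.

\bibitem{Ka} T. Kato. \emph{Perturbation theory for linear operators}. Springer, 1966.

\bibitem{KQ} T. Kucherenko and A. Quas. Flexibility of the pressure function. \emph{Comm. Math. Phys.} 395, 2022.

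\bibitem{MV} R. Mohammadpour and P. Varandas. Statistical properties of equilibrium states for fiber-bunched matrix cocycles and applications. arXiv:2508.05771.

\bibitem{Mo12} I. D. Morris. The generalised Berger--Wang formula and the spectral radius of linear cocycles. \emph{J. Funct. Anal.} 262, 2012.

\bibitem{Mo21} I. D. Morris. Totally ergodic generalised matrix equilibrium states have the Bernoulli property. \emph{Comm. Math. Phys.} 387, 2021.

\bibitem{Or} D. S. Ornstein. \emph{Ergodic theory, randomness, and dynamical systems}. Yale University Press, 1974.

\bibitem{Pa} K. Park. Quasi-multiplicativity of typical cocycles. \emph{Comm. Math. Phys.} 376, 2020.

\bibitem{PP} K. Park and M. Piraino. Transfer operators and limit laws for typical cocycles. \emph{Comm. Math. Phys.} 389, 2022.

\bibitem{Pi} M. Piraino. The weak Bernoulli property for matrix Gibbs states. \emph{Ergodic Theory Dynam. Systems} 40, 2020.

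\bibitem{Ri} J. R. Ringrose. Super-diagonal forms for compact linear operators. \emph{Proc. London Math. Soc.} 12, 1962.

\bibitem{ST} V. S. Shulman and Yu. V. Turovskii. Application of topological radicals to calculation of joint spectral radii. arXiv:0805.0209.

\bibitem{Th} P. Thieullen. Fibr\'es dynamiques asymptotiquement compacts. Exposants de Lyapounov. Entropie. Dimension. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4, 1987.

\end{thebibliography}

\end{document}
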